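# An optimal sampling theorem for the persistent homology of smooth $\mathbb R^n$-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many samples of an unknown function $f\colon X\to\mathbb R^n$ determine its persistent homology up to an error $\eta$, and where must they lie? We answer this question for $C^2$ functions on closed Riemannian $d$-manifolds. We construct a multifiltration of a single Rips complex from approximate pairwise distances and function values, with no parameter to tune. It is $\eta$-accurate as soon as the sample spacing is at most a constant times the larger of $\sqrt\eta$ and the local slope of $f$, and this condition is necessary up to constants. On $\varepsilon$-samples the error is $O(\varepsilon^2)$, whereas earlier guarantees are of order $\varepsilon$. On random samples the estimator is minimax over all Hölder classes of order at most $2$, with no logarithmic loss. For generic $f$, the optimal number of adaptively chosen evaluations has order $\log(1/\eta)$ if $n=1$ and $\eta^{-\min(n-1,d)/2}$ if $n\ge2$. We also determine the best convergence rate of the usual function-Rips estimator, which depends on $n$.

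## 1. Introduction

### Context

Suppose that a function $f\colon X\to\mathbb R^n$ is observed on a finite subset $P$ of an unknown metric space, along with the distances between the points of $P$. The goal is to recover the persistent homology $H_*(f)$ of the sublevel sets of $f$.

Chazal, Guibas, Oudot and Skraba [12] did this for $n=1$ with a pair of filtered Rips complexes. André, Li, Loiseaux and Oudot [4] treated every $n$. If $P$ is an $\varepsilon$-sample and $\omega$ is a modulus of continuity of $f$, their estimator has error at most $\omega(2\delta)$ at any scale $\delta$ between $2\varepsilon$ and half the convexity radius. Oudot and Waas [19] then proved a persistent version of Latschev's theorem [18], which allows a single complex under an upper curvature bound.

These guarantees are of first order in the scale, and they require a uniformly dense sample. On a $d$-manifold they reach accuracy $\eta$ with about $\eta^{-d}$ points, however smooth $f$ is. Two questions remain:

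- **Q1.** Can the scale be read off the data? In [4] it is either inferred under a statistical model or kept as an additional persistence parameter.
- **Q2.** How many samples does persistent homology require, and where?

### Contributions

We answer both questions when $X$ is a closed Riemannian manifold and the Hessians of the components of $f$ are bounded by some $\Lambda$. The relevant quantity is the *slope* $\sigma(x)$, the distance from $0$ to the convex hull of $\nabla f_1(x),\dots,\nabla f_n(x)$.

Our main result (Theorem 3.1) gives an estimator with no tuning parameter. It has error at most $\eta$ whenever the sample resolves the geometry of $X$ and its spacing near each point $x$ is at most an absolute constant times
$$\max\big\{\sigma(x)/\Lambda,\ \sqrt{\eta/\Lambda}\big\}.$$
So a fine sample is needed only near the set $\{\sigma=0\}$, and even there a spacing of order $\sqrt\eta$ suffices. Theorem 3.2 shows that no estimator can do with less, up to constants. Theorems 3.3–3.5 derive the following sample sizes, where $m=\min(n-1,d)$.

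| Setting | Samples for accuracy $\eta$ |
|---|---|
| Guarantees of [4, 12, 19], uniform sample | $\eta^{-d}$ |
| Our estimator, uniform sample, any $f\in C^2$ | $\eta^{-d/2}$ |
| Function-Rips complex at its best scale, random sample, generic $f$, $n\ge2$ | $\eta^{-(d+m)/2}\log(1/\eta)$ |
| Our estimator, adaptive sample, generic $f$, $n\ge2$ | $\eta^{-m/2}$ |
| Our estimator, adaptive sample, Morse $f$, $n=1$ | $\log(1/\eta)$ |

The last four orders are optimal. In the last two rows, the size of the complex has the same order as the number of samples, and the order does not depend on $d$ once $d\ge n-1$.

Our class of spaces is narrower than that of [4], and some restriction is unavoidable (Remark 3.6). The constants in the sample counts depend on $d$. The constants in Theorem 3.1 do not, but we have not optimized them.

### Connection to earlier work

Sampling conditions based on a local feature size go back to Amenta and Bern [3]. Dey, Dong and Wang [13] used midpoints of pairs of samples for parameter-free homology inference. Divol [14] used local convex hulls and the convexity defect of [6] to estimate Euclidean submanifolds. Our choice of scale adapts these ideas to intrinsic distances. The use of barycenters to map Rips complexes to a manifold follows [1].

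Quadratic accuracy has been observed for Čech diagrams of submanifolds [5] and for cluster trees of Morse densities [22]. For a Morse function, it is known that small smooth perturbations act on the diagram only through the critical values [11]. The set $\{\sigma=0\}$ is Smale's Pareto critical set [21], studied for bifiltrations in [9]. Theorem 3.1 makes no nondegeneracy assumption and uses no coordinates or derivatives as input. Integral complexity bounds like that of Theorem 3.4 appear in certified meshing [10] and in Lipschitz optimization [7].

### Structure of the paper

Section 2 collects background and Section 3 states the results. Sections 4 and 5 prove the sampling theorem and its converse. Section 6 contains the statistical results, and Section 7 the adaptive algorithm.

## 2. Background

### Filtrations and interleavings

Homology is singular, over any field, and $*$ denotes any degree. Vectors of $\mathbb R^n$ are compared coordinatewise. For $u\in\mathbb R^n$ and $a\in\mathbb R$, we write $u+a$ for $u+(a,\dots,a)$.

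The module $H_*(f)$ is $u\mapsto H_*(F_u)$, where $F_u=\{f\le u\}$. Two modules $M,N$ are *$a$-interleaved* if there are natural maps $M_u\to N_{u+a}$ and $N_u\to M_{u+a}$ whose two composites are the structure maps. The interleaving distance $d_{\mathrm i}$ is the infimum of such $a$.

Given values $g(q)\in\mathbb R^n$ on the vertices of a simplicial complex, the *lower-star filtration* consists of the full subcomplexes on the sets $\{g\le u\}$. The *function-Rips filtration* $\mathcal R^\delta(f|_P)$ is the lower-star filtration of the flag complex that joins points of $P$ at distance less than $\delta$.

### Riemannian geometry

Throughout, $X$ is a closed connected Riemannian manifold of dimension $d\ge1$. We write $|xy|$ for the distance between two points and $|xP|$ for the distance from a point to a set. A finite set $P$ is an *$\varepsilon$-sample* if $|xP|\le\varepsilon$ for all $x$. The symbol $C_d$ denotes constants that depend only on $d$.

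Fix $\varrho>0$ such that the injectivity radius is at least $\varrho$ and the sectional curvatures lie in $[-\varrho^{-2},\varrho^{-2}]$. For $t\le\varrho/20$, the comparison theorems [20] give the following facts about the closed ball $\bar B(x,t)$.

- It is convex, and its volume lies between $C_d^{-1}t^d$ and $C_dt^d$.
- On it, $\log_x=\exp_x^{-1}$ changes distances by a factor of at most $1.001$.
- On it, the Hessian of $y\mapsto|xy|^2$ has norm at most $2.01$.

By the last fact, the bump
$$\psi_{x,t}(y)=\max\{0,\,1-|xy|^2/t^2\}^3$$
is $C^2$, with Hessian of norm at most $31/t^2$.

We use the following theorem on barycenters [2, 17]. Let $z=(z_p)$ be a finitely supported probability measure in a closed ball of radius at most $\varrho/20$. Then $y\mapsto\sum z_p|yp|^2$ has a unique minimizer $b(z)$ on $X$. It lies in that ball and satisfies $\sum z_p\log_{b(z)}p=0$. By uniqueness and compactness, it depends continuously on the weights.

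### Smooth functions and their slope

For $\Lambda>0$, we call $f$ *$\Lambda$-smooth* if it is $C^2$ and $\|\mathrm{Hess}f_i\|\le\Lambda$ for all $i$. Then
$$\|f(\exp_xv)-f(x)-df_x(v)\|_\infty\le\Lambda|v|^2/2.\tag{1}$$
Let $\Delta\subset\mathbb R^n$ be the simplex of probability vectors. The slope
$$\sigma(x)=\min_{\lambda\in\Delta}|\nabla(\lambda\cdot f)(x)|$$
is a minimum of $\Lambda$-Lipschitz functions, so it is $\Lambda$-Lipschitz.

The point $w$ of least norm in the convex hull of the gradients satisfies $\langle\nabla f_i(x),w\rangle\ge|w|^2$ for all $i$. If $\sigma(x)>0$, the unit vector $v=-w/|w|$ is therefore a common descent direction, as in [16]:
$$f(\exp_xtv)\le f(x)-t\sigma(x)+\Lambda t^2/2\qquad(t\ge0).\tag{2}$$

In the next two lemmas, $f$ is $\Lambda$-smooth.

**Lemma 2.1.** *Suppose the support of $z$ has diameter $D\le\varrho/20$, and let $y=b(z)$. Then every point of the support is within $D$ of $y$, some point of it is within $0.71D$ of $y$, and $\|\sum z_pf(p)-f(y)\|_\infty\le\Lambda D^2/3$.*

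*Proof.* For each $p$ in the support, the ball $\bar B(p,D)$ contains the support, so it contains $y$. The vectors $v_p=\log_yp$ have mean zero, so
$$\sum z_p|v_p|^2=\tfrac12\sum z_pz_{p'}|v_p-v_{p'}|^2\le0.502D^2.$$
This gives the second claim. Averaging (1) gives the third. ∎

**Lemma 2.2.** *Let $0<t\le\varrho/200$, and let $S$ be a finite set with $|yS|\le2.5t$ for all $y\in\bar B(x,3t)$. Then some probability measure $z$ on $S\cap\bar B(x,6t)$ satisfies $\|\sum z_pf(p)-f(x)\|_\infty\le18\Lambda t^2$.*

*Proof.* Given a unit vector $v\in T_xX$, choose $p\in S$ within $2.5t$ of $\exp_x(3tv)$. Then $|xp|\le6t$ and $|\log_xp-3tv|<3t$, so $\langle\log_xp,v\rangle>0$. By the separation theorem, $0$ is a convex combination of the vectors $\log_xp$ with $p\in S\cap\bar B(x,6t)$. Average (1) with these weights. ∎

### Generic functions

Put $m=\min(n-1,d)$. We call $f\in C^\infty(X,\mathbb R^n)$ *generic* if the following two conditions hold.

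- **(G1)** The map $(x,\lambda)\mapsto\nabla(\lambda\cdot f)(x)$, defined on $X\times\{\sum\lambda_i=1\}$, is transverse to the zero section at all points of $X\times\Delta$.
- **(G2)** If $n\ge2$, then $f_1+\dots+f_n$ has a unique global minimum $x_0$, this minimum is nondegenerate, and $df_{x_0}$ has rank $m$.

For $n=1$, generic means Morse.

**Lemma 2.3.** *Generic functions form an open dense subset of $C^\infty(X,\mathbb R^n)$. For generic $f$:*

*(a) $\mathrm{vol}\{\sigma\le s\}=O(s^{d-m})$.*

*(b) If $n\ge2$, there are $\kappa>0$ and an $m$-dimensional submanifold $\Gamma\ni x_0$ with the following property. For each $x\in\Gamma$, some $\lambda\in\Delta$ with all $\lambda_i\ge\frac1{2n}$ satisfies $\lambda\cdot f(y)\ge\lambda\cdot f(x)+\kappa|xy|^2$ for all $y\in X$.*

*Proof.* Condition (G1) is open by compactness. For density, embed $X$ in some $\mathbb R^N$ and add a linear map $\mathbb R^N\to\mathbb R^n$ to $f$. Since $\lambda\neq0$, varying this map moves $\nabla(\lambda\cdot f)(x)$ in every direction, so parametric transversality applies.

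Condition (G2) is open because $m$ is the largest possible rank at a critical point of $\sum f_i$. For density, first perturb the sum. Then perturb $f_1,\dots,f_{n-1}$ while adjusting $f_n$ to keep the sum fixed.

(a) Near each zero in $X\times\Delta$, the $d$ components of the map in (G1) are part of a coordinate system. Finitely many such charts cover these zeros, and outside them the map is bounded away from zero. So for small $s$, the subset of $X\times\Delta$ where the map has norm at most $s$ is covered by $O(s^{-(n-1)})$ balls of radius $s$. Its projection to $X$ is $\{\sigma\le s\}$. This proves (a) when $n-1\le d$, and (a) is trivial otherwise.

(b) For $\lambda$ near the center of $\Delta$, the function $\lambda\cdot f$ has a unique global minimum $x(\lambda)$. It is smooth in $\lambda$, and $\lambda\cdot f$ grows quadratically away from it, uniformly in $\lambda$. At the center, the derivative of $x(\lambda)$ is
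$$\nu\mapsto-\mathrm{Hess}(\lambda\cdot f)^{-1}\sum\nu_i\nabla f_i(x_0),\qquad\sum\nu_i=0.$$
Since $\sum\nabla f_i(x_0)=0$, it has rank $m$. Take $\Gamma$ inside the image of $\lambda\mapsto x(\lambda)$. ∎

### Statistics

A *random $k$-sample* consists of $k$ independent points drawn from a probability measure $\mu$ on $X$ whose density is bounded above and below by positive constants.

Suppose $J$ disjoint sets each have measure at most $\theta\le1/2$. Their occupancy numbers are negatively associated [15], so
$$\mathbb P(\text{all }J\text{ sets are hit})\le\big(1-(1-\theta)^k\big)^J\le\exp(-Je^{-2k\theta}).\tag{3}$$

## 3. Problem statement and main results

The input consists of a finite set $P\subset X$, the values $f|_P$, and a metric $\tilde d$ on $P$ within a factor $1.001$ of the geodesic distance. A symmetric dissimilarity with this accuracy can be replaced by its shortest-path metric. None of $X,d,\varrho,\Lambda,\eta$ is given. We fix the absolute constants
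$$\alpha=10^{-6},\qquad c=10^{-9}.$$

The estimator is built in three steps.

1. **Local scale.** An ordered pair $(p',p'')$ of distinct points of $P$ is a *gap* if it has no approximate midpoint, that is, if $\max\{\tilde d(o,p'),\tilde d(o,p'')\}>0.51\,\tilde d(p',p'')$ for all $o\in P$. Put
$$\ell(p)=\max\{\tilde d(p',p'')-\alpha\,\tilde d(p,p') : (p',p'')\text{ is a gap}\}.$$
A point and its nearest neighbor form a gap, so $\ell>0$.
2. **Complex.** Let $K$ be the flag complex on $P$ that joins $p$ and $p'$ when $\tilde d(p,p')\le950\min\{\ell(p),\ell(p')\}$.
3. **Filtration.** Let $N(p)=\{p'\in P:\tilde d(p,p')\le15\ell(p)\}$. Let $K_u$ be the full subcomplex on those $p$ for which some convex combination of the values of $f$ on $N(p)$ is at most $u$.

The estimator $\widehat H_*(P,f)$ is the module $u\mapsto H_*(K_u)$. Since $K$ does not depend on the function values, an error of at most $\zeta$ in these values moves the estimator by at most $\zeta$ in $d_{\mathrm i}$.

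### 3.1. The sampling theorem

Let $f$ be $\Lambda$-smooth and let $\eta>0$. Its *feature size at accuracy $\eta$* is the $1$-Lipschitz function
$$h(x)=\min\Big\{\varrho,\ \max\big\{\sigma(x)/\Lambda,\ \sqrt{\eta/\Lambda}\big\}\Big\}.$$

**Theorem 3.1.** *Suppose that*
$$|xP|\le c\,h(x)\quad\text{for all }x\in X.\tag{4}$$
*Then $\widehat H_*(P,f)$ and $H_*(f)$ are $\eta$-interleaved, in every degree.*

The next result shows that $h$ is the right local scale.

**Theorem 3.2.** *There is an absolute constant $C_0$ with the following property. Let $x\in X$ satisfy $h(x)<\varrho$, and let $r$ be an integer with $\dim H_0(F_{f(x)-s})\le r$ for all $s>0$. Then some $C_0(r+1)\Lambda$-smooth function $g$ agrees with $f$ outside the open ball $B(x,h(x)/100)$ and satisfies*
$$d_{\mathrm i}(H_0(f),H_0(g))\ge3\eta.$$

If $P$ misses this ball, then $f$ and $g$ produce the same data. No estimator is then $\eta$-accurate for both, even one that knows $X$.

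### 3.2. Uniform and random samples

For $0<\beta\le2$, let $\mathcal H^\beta$ be the unit ball of the Hölder space of order $\beta$ of maps $X\to\mathbb R^n$. Order $1$ means Lipschitz and order $2$ means $C^{1,1}$.

**Theorem 3.3.** *(i) If $f$ is $\Lambda$-smooth and $P$ is an $\varepsilon$-sample with $\varepsilon\le c\varrho$, then $d_{\mathrm i}(\widehat H_*(P,f),H_*(f))\le c^{-2}\Lambda\varepsilon^2$.*

*(ii) For a random $k$-sample and every $\beta\in(0,2]$,*
$$\sup_{f\in\mathcal H^\beta}\mathbb E\min\{1,\ d_{\mathrm i}(\widehat H_*(P,f),H_*(f))\}=O\big((\log k/k)^{\beta/d}\big).$$
*In degree $0$, every estimator has worst-case risk $\Omega((\log k/k)^{\beta/d})$, even if it knows $X$, $\mu$, $\beta$ and the positions of the points.*

The upper and lower bounds in [4] differ by logarithmic factors. In the present model the two bounds match, and one estimator attains them for all $\beta$, $d$ and $\mu$.

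### 3.3. Adaptive samples

Put $I=\int_Xh^{-d}\,d\mathrm{vol}$.

**Theorem 3.4.** *Let $f$ be $\Lambda$-smooth and let $0<\eta\le\Lambda\varrho^2$.*

*(i) There is an algorithm that, given $\Lambda,\eta,\varrho$ and the distances on a $\frac c4\sqrt{\eta/\Lambda}$-sample $S$, evaluates $f$ at no more than $C_dI$ points of $S$ and returns a subset $P$ of them that satisfies (4). The complex $K$ on $P$ has at most $C_dI$ simplices.*

*(ii) Suppose $\dim H_0(F_u)\le r$ for all $u$, and let $\Lambda'=C_0(r+1)\Lambda$. Consider a deterministic algorithm that knows $X$, evaluates its input at adaptively chosen points, and is $\eta$-accurate in degree $0$ on all $\Lambda'$-smooth inputs. On input $f$ it makes at least $C_d^{-1}(I-\varrho^{-d}\,\mathrm{vol}X)$ evaluations.*

*(iii) Let $f$ be generic. As $\eta\to0$, the integral $I$ has order $\log(1/\eta)$ if $n=1$, and order $\eta^{-m/2}$ if $n\ge2$. A lower bound of this order holds as in (ii), for some $\Lambda'$ independent of $\eta$, with no assumption on $H_0$.*

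Replacing $\Lambda$ by $\Lambda'$ changes $I$ by a factor bounded in terms of $d$ and $r$. So (i) and (ii) match for each individual function, up to such a factor and an additive term independent of $\eta$.

### 3.4. The function-Rips estimator

The convex combinations in Step 3 can be dispensed with when $n=1$, but not when $n\ge2$.

**Theorem 3.5.** *Let $f$ be $\Lambda$-smooth, and put $\tau_k=(\log k/k)^{1/(d+m)}$.*

*(i) If $n=1$, $P$ is an $\varepsilon$-sample and $25\varepsilon\le\delta\le\varrho/1000$, then $H_*(\mathcal R^\delta(f|_P))$ and $H_*(f)$ are $6\Lambda\delta^2$-interleaved.*

*(ii) Let $P$ be a random $k$-sample, and let $\delta=C\tau_k$ for a large enough constant $C$. With probability tending to $1$, these two modules are $O(\tau_k^2)$-interleaved.*

*(iii) Let $n\ge2$ and let $f$ be generic. There is $c'>0$ such that, with probability tending to $1$, every module $M$ that vanishes at all $u$ with $F_u\cap P=\emptyset$ satisfies $d_{\mathrm i}(M,H_0(f))\ge c'\tau_k^2$.*

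Item (iii) applies to the offset, Čech and Rips estimators of [4] at every scale. The best rate of these constructions therefore depends on $n$, in contrast with what the experiments of [4] on a square suggested. For $n\ge2$, the scale in (ii) is polynomially larger than the sampling radius.

**Remark 3.6.** Second-order accuracy fails on general geodesic spaces. Take $f(x)=x$ on an unknown interval. An $\varepsilon$-sample locates the left endpoint, and hence $\min f$, only up to an error of order $\varepsilon$.

## 4. Proof of Theorem 3.1

### 4.1. An interleaving criterion

The interleavings of [4, 12] come from inclusions between sublevel sets and unions of balls, which cost $\omega(\delta)$. We use maps that may move points by $\delta$ but raise $f$ by only $O(\Lambda\delta^2)$. Where the slope is large, a descent step cancels this loss.

**Proposition 4.1.** *Let $f$ be $\Lambda$-smooth, let $a\ge0$, and let $\delta\colon X\to(0,\varrho/1000]$ be $\frac1{100}$-Lipschitz. Let $L$ be a flag complex, possibly infinite, in which each vertex $q$ has a position $\bar q\in X$ and a value $g(q)\in\mathbb R^n$. Assume:*

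- **(A1)** *Distinct vertices $q,q'$ are adjacent if $|\bar q\bar q'|\le0.9\,\delta(\bar q)$. Adjacent vertices satisfy $|\bar q\bar q'|\le\delta(\bar q)$.*
- **(A2)** *Every vertex satisfies $f(\bar q)\le g(q)+\Lambda\delta(\bar q)^2$.*
- **(A3)** *For each $x\in X$, some vertex $q$ satisfies $|x\bar q|<\delta(x)/10$ and $g(q)<f(x)+a-5\Lambda\delta(x)^2$ in every coordinate.*

*Then the homology of the lower-star filtration of $L$ is $a$-interleaved with $H_*(f)$.*

*Proof.* View a point $z$ of $L$ as a probability measure on the vertices. Let $G(z)$ be the coordinatewise maximum of $g$ on its support, so that $L_u=\{G\le u\}$.

*A map $X\to L$.* For fixed $q$, the conditions in (A3) define an open subset of $X$. Take a finite subcover and a subordinate partition of unity $\varphi=(\varphi_q)$. The vertices in the support of $\varphi(x)$ are positioned within $\delta(x)/10$ of $x$, so they span a simplex by (A1). Thus $\varphi\colon X\to L$ is continuous, and
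$$G(\varphi(x))\le f(x)+a-5\Lambda\delta(x)^2.\tag{5}$$

*A map $L\to X$.* Let $y=b(z)$ be the barycenter of the positions of the vertices, weighted by $z$. Let $D$ be the diameter of the positions in the support. By (A1) and Lemma 2.1 we have $D\le\delta(y)+D/100$. Hence, for every $q$ in the support,
$$D\le1.011\,\delta(y),\qquad0.989\,\delta(y)\le\delta(\bar q)\le1.011\,\delta(y).\tag{6}$$
Lemma 2.1 and (A2) now give
$$f(b(z))\le G(z)+2\Lambda\delta(b(z))^2.\tag{7}$$

*A homotopy on $X$.* The point $x'=b\varphi(x)$ lies within $\delta(x)/10$ of $x$, so $\delta(x')\le1.001\,\delta(x)$. By (5) and (7),
$$f(b\varphi(x))\le f(x)+a-2\Lambda\delta(x)^2.\tag{8}$$
Along the shortest geodesic $\gamma\colon[0,1]\to X$ from $x$ to $x'$, we therefore have
$$f(\gamma(t))\le(1-t)f(x)+tf(x')+\tfrac\Lambda2t(1-t)|xx'|^2\le f(x)+a.$$
These geodesics form a homotopy from the identity to $b\varphi$ that raises $f$ by at most $a$.

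*A homotopy on $L$.* Let $y=b(z)$. Define a probability measure $z^\circ$ with weights proportional to
$$z_q\max\{0,\ 0.75\,\delta(y)-|y\bar q|\}.$$
By Lemma 2.1 and (6), some vertex in the support of $z$ has $|y\bar q|\le0.72\,\delta(y)$. So $z^\circ$ is well defined, and its support is contained in that of $z$.

Let $q$ be in the support of $z^\circ$ and $q'$ in that of $\varphi(y)$. Then $|\bar q\bar q'|<0.85\,\delta(y)\le0.9\,\delta(\bar q)$. Since $L$ is flag, $z^\circ$ and $\varphi(y)$ lie in a common simplex.

We may thus move linearly from $z$ to $z^\circ$, and then to $\varphi b(z)$. On each closed simplex, this homotopy takes values in a finite subcomplex and has continuous barycentric coordinates, so it is continuous. By (5) and (7) we have $G(\varphi b(z))\le G(z)+a$. The homotopy uses only vertices of $z$ and of $\varphi b(z)$, so it raises $G$ by at most $a$.

*The interleaving.* Put $T=b\varphi b$. Inequality (7), together with (8) at $x=b(z)$, gives $T(L_u)\subseteq F_{u+a}$. Inequality (5) gives $\varphi(F_u)\subseteq L_{u+a}$. The composites are
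$$T\varphi=(b\varphi)^2\colon F_u\to F_{u+2a},\qquad\varphi T=(\varphi b)^2\colon L_u\to L_{u+2a}.$$
Applying each homotopy twice shows that they are homotopic to the inclusions. The maps $T$ and $\varphi$ do not depend on $u$, so the induced maps in homology are natural. ∎

### 4.2. Gaps detect the local sampling radius

The function $\ell$ is $\alpha$-Lipschitz for $\tilde d$. It therefore extends to a positive $2\alpha$-Lipschitz function on $X$, given by $\ell(x)=\min_{p\in P}(\ell(p)+2\alpha|xp|)$.

**Lemma 4.2.** *Under (4), we have $\frac12|xP|\le\ell(x)\le115\,c\,h(x)$ for all $x\in X$.*

*Proof. Upper bound.* Let $(p',p'')$ be a gap, and let $y$ be the midpoint of a shortest geodesic between its points. Testing the definition of a gap on a sample point nearest to $y$ gives
$$0.51\,|p'p''|/1.001<1.001\,\big(|p'p''|/2+c\,h(y)\big).$$
So $|p'p''|\le112\,c\,h(y)$. Since $h(y)\le h(p')+|p'p''|/2$, we obtain, for every $p\in P$,
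$$\tilde d(p',p'')\le114\,c\,h(p')\le114\,c\,h(p)+\alpha\,\tilde d(p,p').$$
Hence $\ell(p)\le114\,c\,h(p)$. The bound at an arbitrary $x$ follows by passing to a nearest sample point.

*Lower bound.* Let $x\notin P$. Choose $y\in X$ that maximizes $|yP|-|xy|/100$, and put $t=|yP|\le c\varrho$. By maximality, $t\ge|xP|$ and $|xy|\le100t$. Also by maximality, every point at distance $t$ from $y$ is within $1.01t$ of $P$.

Let $p\in P$ be nearest to $y$, and put $v=\log_yp$. Let $p'\in P$ be nearest to $\exp_y(-v)$, and put $w=\log_yp'$. Then $|v|=t$ and $|v+w|\le1.02t$, so
$$0.98t\le|v-w|\le3.02t.$$

We claim that $(p,p')$ is a gap. A sample point outside $B(y,10t)$ is at distance at least $9t$ from $p$, so it is not an approximate midpoint. For a sample point $o$ inside this ball, the vector $\xi=\log_yo$ has norm at least $t$. It is thus at distance at least $0.49t\ge0.162|v-w|$ from $(v+w)/2$. By the parallelogram law,
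$$\max\{|\xi-v|,|\xi-w|\}\ge\sqrt{0.25+0.162^2}\;|v-w|\ge0.525\,|v-w|.$$
Since $0.525/1.001^4>0.51$, the claim follows.

Therefore $\ell(p)\ge\tilde d(p,p')\ge0.97t$. As $|xp|\le101t$, we get $\ell(x)\ge0.97t-202\alpha t\ge|xP|/2$. ∎

The proof uses only that $h$ is $1$-Lipschitz with values in $(0,\varrho]$. Take $h=\varepsilon/c$, where $\varepsilon=\max_x|xP|\le c\varrho$. It then shows that the longest gap has length between $0.97\varepsilon$ and $114\varepsilon$. So the distance matrix determines $\varepsilon$ up to an absolute factor, without any statistical model.

### 4.3. Conclusion

Put $\delta=1000\,\ell$. This function is $\frac1{100}$-Lipschitz, and Lemma 4.2 gives $\delta\le h/1000$.

Let $L$ have as vertices the pairs $q=(p,z)$, where $p\in P$ and $z$ is a probability measure on $N(p)$. Set
$$\bar q=b(z),\qquad g(q)=\sum z_{p'}f(p').$$
The simplices of $L$ are the finite sets of vertices whose first components span a simplex of $K$. This is a flag complex.

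The projection $L_u\to K_u$ is natural in $u$ and surjective on vertices. Any section on vertices is simplicial, and its composite with the projection is contiguous to the identity of $L_u$. So the projection is a homotopy equivalence, and it suffices to check (A1)–(A3) for $L$ with $a=\eta$.

*(A1).* Let $q,q'$ lie over $p,p'$. Since $N(p)\subset\bar B(p,15.02\,\ell(p))$, we have $|p\bar q|\le15.02\,\ell(p)$, and likewise for $q'$. Over distances at most $1100\,\ell$, the function $\ell$ changes by a factor of at most $1.003$. If $q,q'$ are adjacent, it follows that $|\bar q\bar q'|\le982\,\ell(p)\le\delta(\bar q)$. Conversely, if $|\bar q\bar q'|\le900\,\ell(\bar q)$, then
$$\tilde d(p,p')\le934\,\ell(\bar q)\le950\min\{\ell(p),\ell(p')\}.$$

*(A2).* This is Lemma 2.1 with $D\le31\,\ell(p)$.

*(A3).* Let $y\in X$. By Lemma 4.2, we may apply Lemma 2.2 at $y$ with $S=P$ and $t=\ell(y)$. The resulting measure $z$ is supported in $N(p)$ for any $p$ in its support. This gives a vertex $q_y=(p,z)$ with
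$$|y\,\bar q_y|\le6\,\ell(y),\qquad g(q_y)\le f(y)+18\Lambda\ell(y)^2.\tag{9}$$

Now let $x\in X$. By the definition of $h$, one of two cases holds.

- If $\Lambda h(x)^2\le\eta$, then $6\Lambda\delta(x)^2<\eta$, and $q_x$ satisfies (A3) by (9).
- If $\Lambda h(x)\le\sigma(x)$, then $\sigma(x)\ge1000\Lambda\delta(x)$. By (2), some $y$ at distance $\delta(x)/20$ from $x$ has $f(y)\le f(x)-49\Lambda\delta(x)^2$. Then $q_y$ satisfies (A3) by (9).

Proposition 4.1 completes the proof. ∎

## 5. Proof of Theorem 3.2

Put $t=h(x)/100$ and $E=\Lambda h(x)^2$. Since $h(x)<\varrho$, we have $E\ge\eta$ and $\sigma(x)\le\Lambda h(x)$. Let $A=(6r+7)E$, and obtain $g$ by subtracting $A\psi_{x,t}$ from every component of $f$. The Hessians of $g$ are bounded by $\Lambda+31A/t^2\le C_0(r+1)\Lambda$, with $C_0$ absolute.

Write $F^s$ and $G^s$ for the sublevel sets of $f$ and $g$ at the level $f(x)+s$. Let $\lambda\in\Delta$ attain $\sigma(x)$. For $y\in\bar B(x,t)$, inequality (1) gives
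$$\lambda\cdot(f(y)-f(x))\ge-\sigma(x)t-\Lambda t^2/2>-E.$$
So $F^s$ misses $\bar B(x,t)$ when $s\le-E$. For $s\in[-A,-E]$, the set $G^s$ is therefore the disjoint union of the compact sets $F^s$ and $G^s\cap\bar B(x,t)$, and the second one contains $x$. It follows that, for $-A\le s\le s'\le-E$,
$$\operatorname{rk}\big(H_0(G^s)\to H_0(G^{s'})\big)\ge\operatorname{rk}\big(H_0(F^s)\to H_0(F^{s'})\big)+1.\tag{10}$$

Let $s_0=-(A+E)/2$. For $0\le j\le r+1$, let $n_j$ be the rank of $H_0(F^{s_0-3jE})\to H_0(F^{s_0+3jE})$. All these levels lie in $[-A,-E]$.

Suppose $H_0(f)$ and $H_0(g)$ are $3E$-interleaved. For $j\le r$, the map $H_0(G^{s_0-3(j+1)E})\to H_0(G^{s_0+3(j+1)E})$ then factors through the map that defines $n_j$. By (10), $n_j\ge n_{j+1}+1$. Hence $\dim H_0(F^{s_0})=n_0\ge r+1$, a contradiction. So the distance is at least $3E\ge3\eta$. ∎

## 6. Statistical rates and proofs of Theorems 3.3 and 3.5

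### 6.1. Proof of Theorem 3.3

For (i), apply Theorem 3.1 with $\eta=c^{-2}\Lambda\varepsilon^2$, for which $h\ge\varepsilon/c$.

*Upper bound in (ii).* Let $f\in\mathcal H^\beta$ and $\varepsilon\le c\varrho$. Mollify $f$ at scale $\varepsilon$ in a finite atlas, using an even kernel. This gives an $O(\varepsilon^{\beta-2})$-smooth function $g$ with $\|f-g\|_\infty=O(\varepsilon^\beta)$. Both the estimator and the target are $1$-Lipschitz in the function. So (i), applied to $g$, bounds the error for $f$ by $O(\varepsilon^\beta)$ on every $\varepsilon$-sample.

By a union bound over a net, a random $k$-sample is an $O((\log k/k)^{1/d})$-sample with probability at least $1-k^{-2}$. Since $\beta/d\le2$, the upper bound follows.

*Lower bound in (ii).* We use a coupon collector argument, as in [8]. Put $t=c_1(\log k/k)^{1/d}$, and choose $J\asymp t^{-d}$ disjoint closed balls $\bar B(x_j,t)$. If $c_1$ is small enough, (3) shows that some ball contains no sample point with probability tending to $1$.

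For $Y\subseteq\{1,\dots,J\}$, let every component of $f_Y$ equal $-A\sum_{j\in Y}\psi_{x_j,t}$, where $A=c_2t^\beta$. If $c_2$ is small enough, all $f_Y$ lie in $\mathcal H^\beta$. At diagonal levels in $[-A,0)$, the module $H_0(f_Y)$ has dimension $|Y|$ and invertible structure maps. Hence, for $j\notin Y$,
$$d_{\mathrm i}\big(H_0(f_Y),H_0(f_{Y\cup\{j\}})\big)\ge A/2.$$

If ball $j$ contains no sample point, these two functions give the same data, so the two errors of any estimator sum to at least $A/2$. Averaging over all $Y$, and then over the sample, gives a risk of at least $(1-o(1))A/4$. ∎

### 6.2. Proof of Theorem 3.5

For (i) and (ii), we apply Proposition 4.1 to the Rips complex of $P$, with constant $\delta$ and $g=f|_P$. Conditions (A1) and (A2) are immediate, so only (A3) needs checking.

*(i).* Apply Lemma 2.2 at $x$ with $t=0.4\varepsilon$. Since $n=1$, some point $p$ of the support has a value no larger than the average. It satisfies $|xp|\le2.4\varepsilon<\delta/10$ and $f(p)<f(x)+\Lambda\delta^2$. So (A3) holds with $a=6\Lambda\delta^2$.

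*(ii).* Let $\Lambda_1$ be a Lipschitz constant of $f$. For $x\in X$, choose a subspace $W\subseteq T_xX$ of dimension $d-m$ on which $df_1,\dots,df_{n-1}$ vanish. Put
$$V_x=\exp_x\{w+w' : w\in W,\ df_n(w)\le0,\ |w|\le\delta/40,\ w'\perp W,\ |w'|\le\delta^2\}.$$
For small $\delta$, we have $\mu(V_x)=\Omega(\delta^{d+m})$ uniformly in $x$. By (1), $f\le f(x)+(\Lambda_1+\Lambda)\delta^2$ on $V_x$.

Take a $\delta^2$-net of $X$, of size polynomial in $k$. If $C$ is large, then with probability tending to $1$ the sample meets $V_x$ for every $x$ in the net. On this event, every $y\in X$ has a sample point $p$ with
$$|yp|\le\delta/40+2\delta^2<\delta/10,\qquad f(p)\le f(y)+(2\Lambda_1+\Lambda)\delta^2.$$
So (A3) holds with $a=(2\Lambda_1+7\Lambda)\delta^2$.

*(iii).* Let $a=c'\tau_k^2$, and let $x\in\Gamma$ and $\lambda$ be as in Lemma 2.3(b). If $y\in F_{f(x)+a}$, then
$$0\le\kappa|xy|^2\le\lambda\cdot(f(y)-f(x))\le a.$$
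Since all $\lambda_i\ge\frac1{2n}$, it follows that
$$|xy|\le\sqrt{a/\kappa},\qquad\|f(y)-f(x)\|_\infty\le2na.$$

By (G2), some $m$ components of $f$ are part of a coordinate system near $x_0$. Shrink $\Gamma$ so that its closure lies in this chart. Then $F_{f(x)+a}$ lies in a box with $m$ sides of length $O(a)$ and $d-m$ sides of length $O(\sqrt a)$. Its measure is therefore
$$O(a^{(d+m)/2})=O\big(c'^{\,(d+m)/2}\log k/k\big).$$

Choosing points of $\Gamma$ more than $2\sqrt{a/\kappa}$ apart gives $\Omega(a^{-m/2})$ disjoint sets of this kind. Since $m\ge1$, this number is at least a positive power of $k$. If $c'$ is small, (3) shows that one of these sets misses $P$ with probability tending to $1$.

For the corresponding $x$ we have $M_{f(x)+a}=0$, whereas $H_0(F_{f(x)})\to H_0(F_{f(x)+2a})$ is nonzero. So there is no $a$-interleaving. ∎

## 7. Estimator computation and proof of Theorem 3.4

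The gaps can be found with $O(|P|^3)$ comparisons. For $n=1$, the filtration $K_u$ is the lower-star filtration of $p\mapsto\min_{N(p)}f$. For $n\ge2$, deciding whether $p\in K_u$ is a linear program. Rounding $u$ down to the grid $\eta\mathbb Z^n$ gives a finitely presented module, at an additional error of $\eta$.

### 7.1. The algorithm

Put $R_j=2^{-j}\varrho$ and $t_j=cR_j/2$. Let $J$ be the first index with $R_J\le\sqrt{\eta/\Lambda}$, so that $R_J>\frac12\sqrt{\eta/\Lambda}$. Choose nested sets $S_0\subseteq\dots\subseteq S_J$, where $S_j$ is a maximal $t_j$-separated subset of $S$. Each $S_j$ is a $2t_j$-sample of $X$. This step uses no function values.

Start with $A_0=S_0$. For $j=0,\dots,J-1$:

1. For each $p\in A_j$, evaluate $f$ on $S_j\cap\bar B(p,20t_j)$.
2. By linear programming, find the largest number $e_j(p)$ such that some convex combination of these values is at most $f(p)-e_j(p)$.
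3. Call $p$ *steep* at stage $j$ if $e_j(p)\ge100\Lambda R_jt_j$.
4. Let $A_{j+1}$ consist of the points of $S_{j+1}$ within $4t_j$ of a point of $A_j$ that is not steep.

Finally, evaluate $f$ on $A_J$ and return $P=\bigcup_jA_j$.

### 7.2. Proof of Theorem 3.4

*(i).* The test measures the slope, in the sense that
$$10t_j\sigma(p)-68\Lambda t_j^2\le e_j(p)\le20t_j\sigma(p)+200\Lambda t_j^2.$$
For the upper bound, take the inner product with a $\lambda$ attaining $\sigma(p)$ and use (1). The lower bound is trivial if $\sigma(p)=0$. Otherwise, descend from $p$ by a distance $10t_j$ using (2), and apply Lemma 2.2 at the endpoint with $t=t_j$. Consequently,
$$p\text{ steep}\ \Rightarrow\ \sigma(p)\ge4\Lambda R_j,\qquad p\text{ not steep}\ \Rightarrow\ \sigma(p)\le11\Lambda R_j.\tag{11}$$

*The output satisfies (4).* Let $x\in X$, and let $p_j$ be a nearest point of $S_j$, so that $|xp_j|\le2t_j=cR_j$. We have $p_0\in A_0$. If $p_j\in A_j$ is not steep, then $p_{j+1}\in A_{j+1}$, because $|p_jp_{j+1}|\le3t_j$. So one of two cases occurs:

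- Some $p_j\in A_j$ is steep. Then $\sigma(x)\ge\Lambda R_j$ by (11), so $h(x)\ge R_j$.
- We have $p_J\in A_J$, and $h(x)\ge\sqrt{\eta/\Lambda}\ge R_J$.

In both cases $|xP|\le c\,h(x)$.

*Number of evaluations.* A point evaluated at stage $j\ge1$ lies within $28t_j$ of a point that was not steep at stage $j-1$. By (11) it has $\sigma\le23\Lambda R_j$, and therefore $h\le23R_j$. The last inequality is trivial at stage $0$.

The points evaluated at stage $j$ are $t_j$-separated. The open balls of radius $t_j/2$ around them are thus disjoint, and they lie in $\{h\le24R_j\}$. Summing a geometric series, the total number of evaluations is at most
$$C_d\sum_jR_j^{-d}\,\mathrm{vol}\{h\le24R_j\}\le2\cdot24^d\,C_d\,I.$$

*Size of the complex.* Distinct points $p\in A_j$ and $p'\in A_{j'}$ with $j\le j'$ both lie in $S_{j'}$. So $|pp'|\ge t_{j'}\ge c\,h(p')/46$. By Lemma 4.2, the neighbors of a vertex $p$ of $K$ lie within $h(p)/1000$ of $p$, where $h$ is comparable to $h(p)$. A volume comparison bounds their number by $C_d$. Hence $K$ has at most $C_d|P|$ simplices.

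*(ii).* Let $P$ be the set of points evaluated on input $f$. Let $x$ satisfy $h(x)<\varrho$. If $P$ missed $B(x,h(x)/100)$, the algorithm would run identically on $f$ and on the function $g$ of Theorem 3.2, and it would fail on one of them.

So there is $p\in P$ with $x\in B(p,h(p)/99)$ and $h(x)\ge h(p)/2$. Each $p$ therefore accounts for at most $C_d$ in the integral of $h^{-d}$ over $\{h<\varrho\}$. That integral is at least $I-\varrho^{-d}\,\mathrm{vol}X$.

*(iii).* Lemma 2.3(a) and a dyadic decomposition give $I=O\big(\sum_{j\le J}R_j^{-m}\big)$. This is $O(\log(1/\eta))$ if $n=1$, and $O(\eta^{-m/2})$ if $n\ge2$.

Suppose $n=1$, and let $x_0$ be a minimum of $f$. Then $h(x)\le\max\{|xx_0|,\sqrt{\eta/\Lambda}\}$, so $I=\Omega(\log(1/\eta))$. Since $f$ is Morse, its sublevel sets have boundedly many components, and (ii) applies.

Suppose $n\ge2$. The slope vanishes on $\Gamma$, so $h=\sqrt{\eta/\Lambda}$ within distance $\sqrt{\eta/\Lambda}$ of $\Gamma$. Hence $I=\Omega(\eta^{-m/2})$.

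For $x\in\Gamma$ and $s>0$, the set $F_{f(x)-s}$ is empty by Lemma 2.3(b). So for small $\eta$, Theorem 3.2 applies at every point of $\Gamma$ with $r=0$. As in (ii), an algorithm that is accurate on all $C_0\Lambda$-smooth inputs must evaluate $f$ within $\frac1{100}\sqrt{\eta/\Lambda}$ of every point of $\Gamma$. This takes $\Omega(\eta^{-m/2})$ evaluations. ∎

**Remark 7.1.** Suppose the values are read with errors at most $\zeta=c\eta/16$. Then $e_j(p)$ changes by at most $2\zeta\le\Lambda R_jt_j$, so (11) still holds and the final error is at most $\eta+\zeta$. Under independent Gaussian noise of fixed variance, averaging repeated evaluations achieves this with probability $0.99$, using $O(\eta^{-2}I\log(2+I))$ evaluations in total. The barcode of a Morse function can therefore be estimated adaptively at the parametric rate, up to logarithms, in every dimension.
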